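\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumitem,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Clf}{Clf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\id}{id}
\newcommand{\OX}{\mathscr{O}_X}
\newcommand{\OY}{\mathscr{O}_Y}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\ext}{{\textstyle\bigwedge^2}}
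\newcommand{\QMod}{\mathsf{QMod}_2}
\newcommand{\PsReg}{\mathsf{PsReg}_2}
\newcommand{\Alg}{\mathsf{Alg}_2}

\title{A hermitian proof of the Clifford--norm equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voight and Wu proved that, over any base scheme, the Clifford and norm functors are inverse equivalences between binary quadratic modules and pseudoregular modules over quadratic algebras. We give a short, self-contained proof. A closed formula defines a hermitian pairing on every pseudoregular module, and two one-line identities show that this pairing is the multiplication in the Clifford algebra of the norm. The proof needs no normalized frames, no quotient presentations of stacks, and no basis theorem for Clifford algebras.
\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

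Let $I$ be a fractional ideal of an order in a quadratic field. Its binary quadratic form $x\overline{x}/\Nm I$ is the diagonal of the hermitian form $x\overline{y}/\Nm I$. The hermitian form explains how to recover the order from the quadratic form, because it is the product of $x$ and $y$ in the Clifford algebra.

Over a general base there is no ambient field in which to multiply and divide, and the correspondence between forms and modules has been established by other means (see Appendix~\ref{sec:recent}). However, the hermitian form can be written using only the module structure. We show that the general correspondence follows quickly from this formula.

\subsection{Setup}

Let $X$ be a scheme. A binary quadratic module $Q\colon\sM\to\sL$ is a quadratic map from a vector bundle of rank $2$ on $X$ to a line bundle. The \emph{Clifford functor} assigns to $Q$ the pair $\Clf(Q)=(\Clf^0(Q),\Clf^1(Q))$, consisting of its even Clifford algebra and its odd Clifford module.

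Let $\OY$ be an $\OX$-algebra and $\sI$ an $\OY$-module, both locally free of rank $2$ over $\OX$. Then $\sI$ is \emph{pseudoregular} if each local section of $\OY$ has the same characteristic polynomial on $\sI$ as on $\OY$. The \emph{norm functor} assigns to $(\OY,\sI)$ the quadratic module
\begin{equation}\label{eq:norm}
N_\sI\colon \sI\to\sN(\sI):=\ext\sI\otimes(\OY/\OX)^\vee,
\qquad N_\sI(x)=(\gamma\mapsto\gamma x\wedge x).
\end{equation}

\subsection{The equivalence}

Write $\QMod$ for the stack of binary quadratic modules and similarities, $\PsReg$ for the stack of pseudoregular pairs $(\OY,\sI)$ and semilinear isomorphisms, and $\Alg$ for the stack of quadratic algebras. The first two map to the third by $Q\mapsto\Clf^0(Q)$ and $(\OY,\sI)\mapsto\OY$. We reprove the main theorem of Voight--Wu \cite[Theorem 1.3.1]{VW}, which builds on work of Kneser \cite{Kneser} and Wood \cite{Wood}.

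\begin{thm}[Voight--Wu]\label{thm:main}
The functors
\[
\Clf\colon\QMod\to\PsReg \qquad\text{and}\qquad N\colon\PsReg\to\QMod
\]
are quasi-inverse equivalences of stacks over $\Alg$, and both preserve discriminants.
\end{thm}

The base is arbitrary, and the quadratic modules may be degenerate, imprimitive, or identically zero.

The proof rests on one formula. Locally, let $1,\alpha$ be a basis of $\OY$, and let $[x,y]$ be the determinant of $x,y\in\sI$ in some basis of $\sI$. Put
\[
h(x,y)=[x,y]\alpha-[x,\alpha y].
\]
This is the local expression of a pairing defined globally and without choices. We show that $xy\mapsto h(x,y)$ gives an isomorphism $\Clf(N_\sI)\simeq(\OY,\sI)$. Every binary quadratic module is locally a norm, so this one isomorphism also yields the rest of the theorem.

\subsection{Contribution}

The theorem and the two functors are known; our contribution is the proof. Following Wood, Voight--Wu normalize local bases to obtain \emph{good frames}. They show that good-framed objects are parametrized by $\mathbb{A}^3$, compute the changes of frame that preserve the normalization, and identify both stacks with $[\mathbb{A}^3/(\mathrm{GL}_2\times\mathbb{G}_m)]$ by comparing group actions \cite[\S\S2.3, 3.2, 4.2]{VW}. Our argument is simpler in two ways.

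First, every map is given by a global formula. Bases are used only to verify properties of maps already defined, so we never compute a change of basis or present a stack as a quotient.

Second, a single isomorphism does the work of three separate steps: that the Clifford pair is locally free of rank $2$, that it is pseudoregular, and that it inverts the norm. In \cite{VW}, where the first two steps are treated in every rank, the first is quoted from the structure theory of Clifford algebras and the second is proved by specializing a generic form. We use only the definition of the Clifford algebra and identities for $2\times2$ matrices.

The pairing has precedents. For $\alpha=i$ it is the classical formula $H(x,y)=E(ix,y)+iE(x,y)$ from the theory of Riemann forms \cite[\S2]{Mumford}. Closest to our setting, Voight \cite{Voight} obtains hermitian forms on pseudoregular (there called traceable) modules from the multiplication in a quaternion ring, and relates them to Wood's correspondence. We construct the pairing first and deduce the correspondence from it. Proving independence in a Clifford algebra by letting it act on a module is a standard device, used for example by Chevalley \cite{Chevalley}.

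\subsection{Contents}

Section~\ref{sec:background} recalls definitions. Section~\ref{sec:pseudo} constructs the pairing, and Section~\ref{sec:norms} deduces Theorem~\ref{thm:main}. All the work is in Lemma~\ref{lem:h} and Propositions~\ref{prop:theta} and~\ref{prop:eps}. Appendix~\ref{sec:recent} surveys related results.

\section{Background}\label{sec:background}

Our definitions are those of \cite{VW}. Elements of a sheaf are local sections, and tensor and exterior products are over $\OX$. To work \emph{locally} is to work on an affine open $\Spec R$ where the bundles in question are free. We then write $M,L,S,I$ for the sections of $\sM,\sL,\OY,\sI$. Stacks are taken on the big Zariski site. We call a construction \emph{canonical} if it commutes with isomorphisms and with pullback.

\subsection{Quadratic modules}

A \emph{binary quadratic module} is a map of sheaves $Q\colon\sM\to\sL$, with $\sM$ and $\sL$ locally free of ranks $2$ and $1$, such that $Q(rx)=r^2Q(x)$ and $Q(x+y)-Q(x)-Q(y)$ is bilinear. A \emph{similarity} from $Q$ to $Q'$ is a pair of linear isomorphisms $\varphi\colon\sM\to\sM'$ and $\lambda\colon\sL\to\sL'$ with $Q'\varphi=\lambda Q$.

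Locally, in a basis $e_1,e_2$ of $M$ and a generator $\ell$ of $L$, we have
\begin{equation}\label{eq:abc}
Q(x_1e_1+x_2e_2)=(ax_1^2+bx_1x_2+cx_2^2)\,\ell,
\end{equation}
and $Q$ is pulled back by pulling back $a,b,c$. The \emph{discriminant} $\disc Q$ is the quadratic form on $\ext\sM\otimes\sL^\vee$ with value $b^2-4ac$ at $(e_1\wedge e_2)\otimes\ell^\vee$.

\subsection{Algebras}

A \emph{quadratic algebra} is an $\OX$-algebra $\OY$ that is locally free of rank $2$. The section $1$ is nonzero in every fiber, so it is locally part of a basis. Thus $\OY$ is commutative, $\OY/\OX$ is a line bundle, and locally
\begin{equation}\label{eq:tn}
S=R\oplus R\alpha,\qquad \alpha^2=t\alpha-n\qquad(t,n\in R).
\end{equation}
The \emph{discriminant} $\disc\OY$ is the quadratic form on $\OY/\OX\cong\ext\OY$ with value $t^2-4n$ at $\alpha$.

\subsection{Clifford functor}\label{sec:clifford}

Let $x,y,z$ range over $\sM$ and $f,g$ over $\sL^\vee$. The algebra $\Clf^0(Q)$ is the quotient of $\bigoplus_{d\ge0}\sM^{\otimes2d}\otimes(\sL^\vee)^{\otimes d}$ by the two-sided ideal generated by
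\[
y\otimes y\otimes f-f(Q(y)),\qquad
x\otimes y\otimes y\otimes z\otimes f\otimes g-f(Q(y))\,x\otimes z\otimes g.
\]
The module $\Clf^1(Q)$ is the quotient of $\bigoplus_{d\ge0}\sM^{\otimes(2d+1)}\otimes(\sL^\vee)^{\otimes d}$ by the sub-bimodule generated by
\[
y\otimes y\otimes x\otimes f-f(Q(y))\,x,\qquad
x\otimes y\otimes y\otimes f-f(Q(y))\,x.
\]
We regard it as a left $\Clf^0(Q)$-module (see Remark~\ref{rmk:right} for the right action).

Locally, identify $L=R$ and put $\rho_y=y\otimes y-Q(y)$. The four kinds of generators become $\rho_y$, $x\rho_yz$, $\rho_yx$, and $x\rho_y$. Multiplying them on both sides by words of even length gives all products $u\rho_yv$ with $u,v$ words. Hence $\Clf^0(Q)$ and $\Clf^1(Q)$ are the even and odd parts of the ordinary Clifford algebra $C(Q)$, the tensor algebra of $M$ modulo the relations $y^2=Q(y)$.

In the notation \eqref{eq:abc}, these relations amount to
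\begin{equation}\label{eq:relations}
e_1^2=a,\qquad e_2^2=c,\qquad e_2e_1=b-e_1e_2.
\end{equation}
So $\Clf(Q)$, which is functorial in similarities by definition, also commutes with pullback. The relations also show that $1,e_1e_2,e_1,e_2$ \emph{span} $C(Q)$. We do not assume that these elements are independent.

\section{Pseudoregularity}\label{sec:pseudo}

This section expresses pseudoregularity as two determinant identities and uses them to study the pairing.

\subsection{Pseudoregular modules}\label{sec:criterion}

Let $\OY$ be a quadratic algebra and $\sI$ an $\OY$-module, locally free of rank $2$ over $\OX$. For a $2\times2$ matrix $A$ and scalars $r,s$, we have
\[
\Tr(r+sA)=2r+s\Tr A,\qquad \det(r+sA)=r^2+rs\Tr A+s^2\det A.
\]
So in the notation \eqref{eq:tn}, $I$ is pseudoregular if and only if $\alpha$ acts on $I$ with trace $t$ and determinant $n$. In particular, pseudoregularity is preserved by every pullback.

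A \emph{semilinear isomorphism} of pairs is an $\OX$-algebra isomorphism $\sigma$ of the algebras together with an $\OX$-linear isomorphism $\psi$ of the modules such that $\psi(\gamma x)=\sigma(\gamma)\psi(x)$. The fibered categories $\QMod$, $\Alg$, and $\PsReg$ are stacks, since sheaves and their maps glue and all the defining conditions are local.

Suppose from now on that $\sI$ is pseudoregular. Locally, choose any basis $e_1,e_2$ of $I$ and define $[x,y]\in R$ by $x\wedge y=[x,y]\,e_1\wedge e_2$. Then
\begin{equation}\label{eq:trdet}
[\alpha x,y]+[x,\alpha y]=t[x,y],\qquad [\alpha x,\alpha y]=n[x,y],
\end{equation}
because in each equation both sides are alternating bilinear forms that agree at $(e_1,e_2)$. We also have Cramer's rule
\begin{equation}\label{eq:cramer}
[x,y]z+[y,z]x+[z,x]y=0,
\end{equation}
because an alternating trilinear map on $R^2$ is zero.

\subsection{Hermitian pairing}

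For $x,y\in\sI$, consider the $\OX$-linear map
\begin{equation}\label{eq:hglobal}
\OY\to\ext\sI\otimes\OY,\qquad
\gamma\mapsto(x\wedge y)\otimes\gamma-(x\wedge\gamma y)\otimes1.
\end{equation}
It vanishes at $\gamma=1$, so it factors through $\OY/\OX$ and is a section of $\sN(\sI)\otimes\OY$.

\begin{definition}
The \emph{hermitian pairing} of $\sI$ is the $\OX$-bilinear map
\[
h\colon\sI\times\sI\to\sN(\sI)\otimes\OY
\]
that sends $(x,y)$ to the section \eqref{eq:hglobal}.
\end{definition}

The formula involves no choices, and $h$ is canonical. Locally, we trivialize $\sN(I)$ by the generator $(e_1\wedge e_2)\otimes\alpha^\vee$. Then \eqref{eq:hglobal} and \eqref{eq:norm} read
\begin{equation}\label{eq:hlocal}
h(x,y)=[x,y]\alpha-[x,\alpha y]\in S,\qquad N_I(x)=[\alpha x,x]=h(x,x)\in R.
\end{equation}

\begin{lem}\label{lem:h}
For all $x,y\in I$ and $\gamma\in S$, we have
\[
h(x,y)\,y=N_I(y)\,x \qquad\text{and}\qquad h(\gamma x,y)=\gamma\,h(x,y).
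\]
\end{lem}

\begin{proof}
The first identity is \eqref{eq:cramer} with $z=\alpha y$. For the second it suffices to take $\gamma=\alpha$, and then \eqref{eq:tn} and \eqref{eq:trdet} give
\[
\alpha\,h(x,y)=\bigl(t[x,y]-[x,\alpha y]\bigr)\alpha-n[x,y]
=[\alpha x,y]\alpha-[\alpha x,\alpha y]=h(\alpha x,y).\qedhere
\]
\end{proof}

\begin{example}
Let $I$ be a fractional ideal of an order $\mathbb{Z}[\alpha]$ in a quadratic field. For a suitably ordered basis of $I$, we have $[x,y]=(x\overline y-\overline xy)/((\alpha-\overline\alpha)\Nm I)$. Substituting in \eqref{eq:hlocal} gives $h(x,y)=x\overline y/\Nm I$.
\end{example}

\section{Norms}\label{sec:norms}

We now compute the Clifford pair of a norm and derive the theorem from that computation.

\subsection{Norm functor}

By \eqref{eq:hlocal}, the map $N_\sI$ is quadratic. It is the norm map of \cite[\S4.1]{VW}, which is also given locally by $x\mapsto(\alpha x\wedge x)\otimes\alpha^\vee$. The definition \eqref{eq:norm} commutes with pullback, and a semilinear isomorphism $(\sigma,\psi)$ induces the similarity $(\psi,\wedge^2\psi\otimes(\sigma^{-1})^\vee)$. Thus $N\colon\PsReg\to\QMod$ is a morphism of stacks.

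\begin{prop}\label{prop:theta}
For every pseudoregular pair $(\OY,\sI)$, the formulas
\begin{equation}\label{eq:theta}
\theta^0(x\otimes y\otimes f)=(f\otimes\id)(h(x,y)),\qquad\theta^1(x)=x
\qquad(x,y\in\sI,\ f\in\sN(\sI)^\vee)
\end{equation}
define a canonical semilinear isomorphism $\theta=(\theta^0,\theta^1)\colon\Clf(N_\sI)\xrightarrow{\sim}(\OY,\sI)$.
\end{prop}

\begin{proof}
The formulas are canonical and prescribe $\theta$ on generators. So $\theta$ is unique and canonical if it exists, and we may construct it locally.

Let $y\in I$ act on the right of $S\oplus I$ by
\[
\gamma\cdot y=\gamma y\in I,\qquad x\cdot y=h(x,y)\in S\qquad(\gamma\in S,\ x\in I).
\]
By Lemma~\ref{lem:h}, this operator is $S$-linear and its square is $N_I(y)$:
\[
(\gamma\cdot y)\cdot y=h(\gamma y,y)=N_I(y)\,\gamma,\qquad
(x\cdot y)\cdot y=h(x,y)\,y=N_I(y)\,x.
\]
It depends $R$-linearly on $y$, so it makes $S\oplus I$ a right $C(N_I)$-module. Define
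\[
\theta\colon C(N_I)\to S\oplus I,\qquad\theta(w)=1\cdot w.
\]
Then $\theta(1)=1$, $\theta(x)=x$, and $\theta(xy)=h(x,y)$, and $\theta$ sends the even part to $S$ and the odd part to $I$. For $w$ even and $w'$ arbitrary, $S$-linearity of the action gives
\[
\theta(ww')=\theta(w)\cdot w'=\theta(w)\,(1\cdot w')=\theta(w)\,\theta(w').
\]
So $\theta$ is an algebra homomorphism on the even part and is semilinear on the odd part. Finally, $\theta$ sends the spanning family $1,e_1e_2,e_1,e_2$ to the basis $1,\ \alpha-[e_1,\alpha e_2],\ e_1,\ e_2$ of $S\oplus I$. Hence it is bijective.
\end{proof}

\subsection{Main theorem}

Let $Q\colon\sM\to\sL$ be any binary quadratic module. There are canonical linear maps
\[
\iota\colon\sM\to\Clf^1(Q),\qquad \delta\colon\ext\sM\otimes\sL^\vee\to\Clf^0(Q)/\OX,
\]
given by $\iota(x)=x$ and $\delta((x\wedge y)\otimes f)=x\otimes y\otimes f$. The second is well defined because $x\otimes x\otimes f$ is a scalar in $\Clf^0(Q)$.

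\begin{prop}\label{prop:eps}
The pair $\Clf(Q)$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item It is a pseudoregular module over a quadratic algebra, and $\iota$ is an isomorphism.
\item The map $\delta$ is an isomorphism and carries $\disc Q$ to $\disc\Clf^0(Q)$.
\item Identify $\Clf^1(Q)=\sM$ by $\iota$, and let
\[
\lambda=\id\otimes\,\delta^\vee\colon\sN(\sM)\xrightarrow{\sim}\ext\sM\otimes(\ext\sM\otimes\sL^\vee)^\vee=\sL.
\]
Then $\varepsilon=(\id,\lambda)$ is a canonical similarity $N_{\sM}\to Q$, and $\Clf^0(\varepsilon)=\theta^0$.
\end{enumerate}
\end{prop}

\begin{proof}
All the maps are defined globally, so we may check the assertions locally, with $Q$ as in \eqref{eq:abc}. Let $S=R[\alpha]$ be the quadratic algebra with $\alpha^2=b\alpha-ac$. The matrix
\[
\begin{pmatrix}b&c\\-a&0\end{pmatrix}
\]
has trace $b$ and determinant $ac$. By Cayley--Hamilton we may let $\alpha$ act on $M$ by this matrix, and the resulting $S$-module is pseudoregular by \S\ref{sec:criterion}. For $x=x_1e_1+x_2e_2$,
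\begin{equation}\label{eq:isnorm}
[\alpha x,x]=(bx_1+cx_2)x_2+ax_1^2.
\end{equation}
So its norm is $Q$, once $(e_1\wedge e_2)\otimes\alpha^\vee$ is identified with $\ell$. Proposition~\ref{prop:theta} therefore identifies $\Clf(Q)$ with $(S,M)$, by the identity on $M$ and by
\[
e_1e_2\mapsto h(e_1,e_2)=\alpha-[e_1,ce_1]=\alpha.
\]
This proves (a). Under this identification $\delta$ sends $(e_1\wedge e_2)\otimes\ell^\vee$ to the generator $\alpha$ of $S/R$, and both discriminants take the value $b^2-4ac$ on these generators. This proves (b). It follows that $\lambda$ sends $(e_1\wedge e_2)\otimes\alpha^\vee$ to $\ell$, so $\varepsilon$ is a similarity by \eqref{eq:isnorm}. Lastly, $\Clf^0(\varepsilon)$ and $\theta^0$ both send the algebra generator $e_1e_2$ to $\alpha$, which completes (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \S\ref{sec:clifford} and Proposition~\ref{prop:eps}(a), $\Clf$ is a morphism of stacks $\QMod\to\PsReg$. Propositions~\ref{prop:theta} and~\ref{prop:eps}(c) give $2$-isomorphisms
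\[
\theta\colon\Clf\circ N\xrightarrow{\sim}\id,\qquad\varepsilon\colon N\circ\Clf\xrightarrow{\sim}\id,
\]
so $\Clf$ and $N$ are quasi-inverse.

The functor $\Clf$ commutes strictly with the maps to $\Alg$, and $N$ commutes with them through the $2$-isomorphism $\theta^0$. With these structures, $\theta$ lies over $\Alg$ by definition, and $\varepsilon$ does because $\Clf^0(\varepsilon)=\theta^0$.

By Proposition~\ref{prop:eps}(b), $\Clf$ preserves discriminants. So does $N$, since $\delta$ and $\theta^0$ give $\disc N_\sI\simeq\disc\Clf^0(N_\sI)\simeq\disc\OY$.
\end{proof}

\subsection{Comparison to Voight--Wu}

The next two remarks are not needed for the proof.

\begin{remark}
A frame is \emph{good} in the sense of \cite[\S3.2]{VW} if $\alpha e_2\in Re_1$, which says exactly that $h(e_1,e_2)=\alpha$. So $\theta^0$ is the \emph{canonical orientation} of \cite[\S5.2]{VW}, which Voight--Wu use to outline a second proof through the same natural isomorphisms $\theta$ and $\varepsilon$. They define it by $e_1e_2\mapsto\alpha$ in a good frame, so one must still check that it is independent of the frame. Knowing the induced map modulo $\OX$ does not settle this: the nontrivial automorphism of $\mathbb{F}_4$ is the identity on the quotient $\mathbb{F}_4/\mathbb{F}_2$. Formula \eqref{eq:theta} makes the check unnecessary.
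\end{remark}

\begin{remark}\label{rmk:right}
In general rank, \cite[\S3.1]{VW} records $\Clf^1(Q)$ as a bimodule, while the theorem in rank $2$ concerns modules. No information is lost. Locally, the antiautomorphism of $C(Q)$ that reverses words fixes $\Clf^1(Q)=M$ pointwise and sends $e_1e_2$ to its conjugate $b-e_1e_2$. The right action is therefore determined by the left one, through $x\gamma=\overline\gamma x$.
\end{remark}

\appendix

\section{Recent work}\label{sec:recent}

We list the results nearest to Theorem~\ref{thm:main}. A wider history of Gauss composition is in \cite[Appendix A]{VW}.

In 1982, Kneser \cite{Kneser} treated a binary quadratic module over a commutative ring as a module over its even Clifford algebra, and related composition of primitive forms to the Picard group of that algebra. In 1994, Bichsel--Knus \cite{BK} developed Clifford algebras for forms with values in line bundles. For the tensor presentation used in \S\ref{sec:clifford}, see also Auel \cite{Auel}.

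In 2007, Ferrand \cite[\S6]{Ferrand} gave an elementary account of the passage between binary forms and invertible modules. He attaches an endomorphism of $R^2$ to a form, as in the proof of Proposition~\ref{prop:eps}, and uses exterior squares to go back.

In 2011, Wood \cite{Wood} proved the correspondence over an arbitrary scheme, in a dual convention and with no primitivity hypothesis. She introduced traceable modules, which are the pseudoregular modules of rank $2$, and gave both a construction in normalized local bases and a global one by hypercohomology. Also in 2011, Voight \cite{Voight} connected these modules with quaternion rings and hermitian forms.

In 2025, Voight--Wu \cite{VW} proved Theorem~\ref{thm:main} and compared the norm with Wood's functor. They also derived oriented and rigidified versions and a composition law for coprimitive forms, which we have not revisited.

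In a 2026 preprint, Mondal--Venkata Balaji \cite[Theorem 3.1]{MV} independently showed that the Clifford pair gives a bijection, functorial in the base, from similarity classes of binary quadratic modules to isomorphism classes of traceable pairs. Their treatment starts from the Poincar\'e--Birkhoff--Witt theorem for Clifford algebras and the structure results of \cite{Auel}.

\begin{thebibliography}{99}

\bibitem{Auel}
A.~Auel, \emph{Surjectivity of the total Clifford invariant and Brauer dimension}, J.~Algebra \textbf{443} (2015), 395--421.

\bibitem{BK}
W.~Bichsel and M.-A.~Knus, \emph{Quadratic forms with values in line bundles}, Contemp. Math. \textbf{155} (1994), 293--306.

\bibitem{Chevalley}
C.~Chevalley, \emph{The algebraic theory of spinors}, Columbia University Press, 1954.

\bibitem{Ferrand}
D.~Ferrand, \emph{Un module inversible associ\'e au ruban de M\"obius, et quelques autres}, arXiv:0704.2483 (2007).

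\bibitem{Kneser}
M.~Kneser, \emph{Composition of binary quadratic forms}, J.~Number Theory \textbf{15} (1982), 406--413.

\bibitem{MV}
S.~Mondal and T.~E.~Venkata Balaji, \emph{Classifying binary quadratic forms using Clifford invariants}, arXiv:2602.16815 (2026).

\bibitem{Mumford}
D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem{Voight}
J.~Voight, \emph{Characterizing quaternion rings over an arbitrary base}, J.~Reine Angew. Math. \textbf{657} (2011), 113--134; arXiv:0904.4310.

\bibitem{VW}
J.~Voight and H.~Wu, \emph{An orthogonal perspective on Gauss composition}, arXiv:2511.03987 (2025).

\bibitem{Wood}
M.~M.~Wood, \emph{Gauss composition over an arbitrary base}, Adv. Math. \textbf{226} (2011), 1756--1771; arXiv:1007.5285.

\end{thebibliography}

\end{document}
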